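\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title{Counting weakly compact generators with Schur's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of the theorems of Avil\'es on the least number
$CG(X)$ of weakly compact sets needed to generate a Banach space $X$. One
construction yields all possible values of this index, both for subspaces and
for spaces with a given index of $\mathcal K$-analyticity. A second one shows
that it is unbounded on weakly Lindel\"of determined spaces. In both, the
lower bound comes from the Schur property of $\ell_1$.
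\end{abstract}

\maketitle

Rosenthal \cite{Ros} discovered that weak compact generation can be lost in a
closed subspace, and Talagrand \cite{Tal} showed that a weaker property,
$\mathcal K$-analyticity in the weak topology, always survives. Avil\'es
\cite{Avi} determined exactly how much can be lost, in terms of the following
two cardinals (the notation is explained in Section~\ref{sectcard}).

\begin{defn}
Let $X$ be a Banach space, endowed with its weak topology.
\begin{enumerate}
\item $CG(X)$ is the smallest infinite $\kappa$ such that some $\kappa$
compact subsets of $X$ have dense union.
\item $\ell K(X)$ is the smallest infinite $\kappa$ such that $X$ is the image
under an usco of a complete metric space of weight at most $\kappa$.
\end{enumerate}
\end{defn}

Our purpose is to give simpler proofs of the three main theorems of
\cite{Avi}, which we state with their original numbers.

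\begin{thm}\label{wld}
For every cardinal $\kappa$, some weakly Lindel\"of determined Banach space
$X$ satisfies $CG(X)>\kappa$.
\end{thm}

\begin{thm}\label{sub}
For infinite cardinals $\kappa,\tau,\delta$, these conditions are equivalent:
\begin{enumerate}
\item $\tau\leq\mathbf d(\kappa)$ and $\delta\geq\mathbf b_\kappa(\tau)$.
\item Some Banach space $X$ with $CG(X)=\kappa$ has a closed subspace $Y$ with
$CG(Y)=\tau$ and $\dens(Y)=\delta$.
\end{enumerate}
\end{thm}

\begin{thm}\label{ana}
For infinite cardinals $\kappa,\tau,\delta$, these conditions are equivalent:
\begin{enumerate}
\item $\kappa\leq\tau\leq\mathbf d(\kappa)$ and
$\delta\geq\mathbf b_\kappa(\tau)$.
\item Some Banach space $Z$ satisfies $\ell K(Z)=\kappa$, $CG(Z)=\tau$ and
$\dens(Z)=\delta$.
\end{enumerate}
\end{thm}

The difficulty in each theorem is to bound the index $CG$ of an example from
below. In \cite{Avi} there are three examples, each built on a compact space.
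For Theorem~\ref{sub}, an example of Argyros \cite[Section 1.6]{Fab} is
modified. The Amir--Lindenstrauss theorem provides a second system of
generators, which is matched with the given one by a back-and-forth argument.
The other two examples rely on the theory of $\kappa$-Eberlein compacta and
on a decomposition theorem for adequate families, together with criteria for
$C(K)$ to be weakly Lindel\"of determined or to have small index $\ell K$.

None of these tools is used here. We define norms directly on finitely
supported vectors. Schur's theorem turns $\theta$ generating weakly compact
sets into a colouring of the coordinates with $\theta$ colours
(Lemma~\ref{colour}), and it remains to see that no such colouring exists. For
Theorem~\ref{wld} this is a diagonal argument, given in
Section~\ref{secttree}. For Theorem~\ref{sub} it is enough to take maximal
matchings in each colour, as we do in Section~\ref{sectsub}.
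Theorem~\ref{ana} then needs no example of its own. Only textbook facts about
weak topologies are assumed.

The closest precedent of Section~\ref{sectsub}, besides \cite{Avi}, is the
example of Argyros and Mercourakis \cite[Section 2]{AM2} of a weakly compactly
generated space with an unconditional basis and a subspace which is not weakly
compactly generated. The idea of using one norm for each coordinate of the
Baire space and passing to a weighted diagonal comes from there, and the
underlying families of sets descend from \cite{Tal}. Decompositions in the
spirit of Lemma~\ref{colour} go back, in the countable case, to a result of
Johnson on unconditional bases included in \cite{Ros}. They were extended to
biorthogonal systems in \cite{AM2}, and reproved and applied to the example of
Argyros in \cite{FGM} by means of projectional resolutions. Our proof of the
lemma rests on the classical observation that weakly compact sets are
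$(V^*)$-sets in the sense of Pe{\l}czy\'nski \cite{Pel}. Finally, the device
of allowing at most one point from each of $\tau$ pieces, in order to get
$CG(Y)\leq\tau$, is taken from \cite{Avi}.

\section{Cardinal numbers and notation}\label{sectcard}

Banach spaces are real, and $\dens(X)$ is the density character of $X$.
Cardinals carry the discrete topology and $\kappa^\omega$ the product
topology, which is completely metrizable and has weight $\kappa$ for infinite
$\kappa$. A subset of $\kappa^\omega$ is relatively compact exactly when it is
contained in a product of finite sets.

We write $\mathbf d(\kappa)$ for the least number of compact sets that cover
$\kappa^\omega$. For $\tau\leq\mathbf d(\kappa)$, we write
$\mathbf b_\kappa(\tau)$ for the least size of a subset of $\kappa^\omega$
that cannot be covered by fewer than $\tau$ compact sets. Thus condition (1)
of Theorem~\ref{sub} says precisely the following, where repetitions are
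allowed:
\begin{itemize}
\item[$(*)$] There is a family $(s_\xi)_{\xi<\delta}$ of points of
$\kappa^\omega$ that cannot be covered by fewer than $\tau$ compact subsets of
$\kappa^\omega$.
\end{itemize}
Since points are compact, $(*)$ implies $\tau\leq\delta$. For $\tau=\omega$
it always holds, as the constant sequences with values in $\omega$ show.

Suppose that $\kappa$ is infinite and that $K_\alpha$, $\alpha<\kappa$, are
weakly compact sets whose union is linearly dense in $X$. Then the sets
$q_1K_{\alpha_1}+\dots+q_mK_{\alpha_m}$, with rational $q_j$, are weakly
compact and their union is norm dense. So ``dense'' in the definition of
$CG(X)$ may equally be read as weakly dense, norm dense or linearly dense. It
follows, using the two projections for the lower bound, that
\begin{equation}\label{max}
CG(E\oplus F)=\max\{CG(E),CG(F)\}.
\end{equation}

An \emph{usco} from $M$ onto $X$ is a map $\phi$ which assigns a compact set
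$\phi(p)\subset X$ to each $p\in M$, so that these sets cover $X$ and
$\{p:\phi(p)\subset U\}$ is open whenever $U\subset X$ is open. We put
$\phi(C)=\bigcup_{p\in C}\phi(p)$. This set is compact if $C$ is compact.

\section{Estimates involving the $\mathcal K$-analyticity index}

The arguments of this section are known, and are included to make the paper
self-contained. The first is the usual proof of Talagrand's theorem that
weakly compactly generated spaces are weakly $\mathcal K$-analytic
\cite{Tal}, the second is essentially that of \cite{Avi}, and the third is
standard.

\begin{lem}\label{usco}
If $Y$ is a closed subspace of $X$, then $\ell K(Y)\leq CG(X)$.
\end{lem}

\begin{proof}
Let $\kappa=CG(X)$ and let $K_\alpha$, $\alpha<\kappa$, be weakly compact sets
with norm dense union. For $s\in\kappa^\omega$ put
\[
\psi(s)=\bigcap_{n<\omega}\bigl(K_{s(n)}+2^{-n}B_{X^{**}}\bigr),
\qquad \phi(s)=\psi(s)\cap Y.
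\]
The set $\psi(s)$ is weak$^*$ compact and its points are at distance $0$ from
$X$, so it is a weakly compact subset of $X$. By density these sets cover $X$.
Hence the sets $\phi(s)$ are weakly compact and cover $Y$.

Suppose that $\phi(s)\subset U$ with $U$ weakly open in $Y$, and let $F$ be
the weak$^*$ closure of $Y\setminus U$ in $X^{**}$. Then
$F\cap X=Y\setminus U$, so $F$ misses $\psi(s)$. By compactness, $F$ misses
$\bigcap_{n\leq N}(K_{s(n)}+2^{-n}B_{X^{**}})$ for some $N$. Therefore
$\phi(t)\subset U$ whenever $t(n)=s(n)$ for all $n\leq N$.
\end{proof}

\begin{lem}\label{necessary}
Let $\kappa,\tau,\delta$ be infinite. If a Banach space $Y$ satisfies
$\ell K(Y)\leq\kappa$, $CG(Y)=\tau$ and $\dens(Y)=\delta$, then $(*)$ holds.
\end{lem}

\begin{proof}
We may assume $\tau>\omega$. Let $\phi$ be an usco onto $Y$ from a complete
metric space $(M,d)$ with a dense subset $\{m_\alpha:\alpha<\kappa\}$, and let
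$\{y_\xi:\xi<\delta\}$ be dense in $Y$. Choose $p_\xi\in M$ and
$s_\xi\in\kappa^\omega$ such that $y_\xi\in\phi(p_\xi)$ and
$d(p_\xi,m_{s_\xi(n)})<2^{-n}$ for all $n$. If $C\subset\kappa^\omega$ is
compact, its coordinate projections are finite, so $\{p_\xi:s_\xi\in C\}$ is
totally bounded and has compact closure. Hence $\{y_\xi:s_\xi\in C\}$ lies in
a weakly compact set. A cover of $(s_\xi)_{\xi<\delta}$ by fewer than $\tau$
compact sets would thus give $CG(Y)<\tau$.
\end{proof}

\begin{lem}\label{ellone}
If $\kappa$ is infinite and $Z$ contains $\ell_1(\kappa)$, then
$\ell K(Z)\geq\kappa$. In particular, $CG(\ell_1(\kappa))=\kappa$.
\end{lem}

\begin{proof}
The canonical basis $D$ of $\ell_1(\kappa)$ has no weak accumulation point in
$Z$: such a point would belong to $\ell_1(\kappa)$, and its coordinates would
all vanish and yet add up to $1$. Let $\phi$ be an usco onto $Z$ from a space
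$M$ with a base of size at most $\ell K(Z)$. For $p\in M$, the set
$D\cap\phi(p)$ is finite and $D\setminus\phi(p)$ is weakly closed, so $p$ has
a basic neighbourhood $V$ with $D\cap\phi(V)$ finite. These finite sets cover
$D$, whence $\kappa\leq\ell K(Z)$. The last assertion follows from
Lemma~\ref{usco} and $\dens(\ell_1(\kappa))=\kappa$.
\end{proof}

\section{Norms given by families of sets}

Let $c_{00}(\Gamma)$ be the space of finitely supported real functions on
$\Gamma$, with canonical basis $(e_\gamma)_{\gamma\in\Gamma}$. For a family
$\mathcal A$ of subsets of $\Gamma$ which covers $\Gamma$, let $X_{\mathcal A}$
be, as usual, the completion of $c_{00}(\Gamma)$ under the norm
\[
\|x\|_{\mathcal A}=\sup_{A\in\mathcal A}\sum_{\gamma\in A}|x(\gamma)|.
\]
Call $D\subset\Gamma$ \emph{thin} for $\mathcal A$ if there is $m<\omega$ with
$|D\cap A|\leq m$ for all $A\in\mathcal A$. In that case
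$\|x\|_\infty\leq\|x\|_{\mathcal A}\leq m\|x\|_\infty$ on $c_{00}(D)$, so
$(e_\gamma)_{\gamma\in D}$ is equivalent to the canonical basis of $c_0(D)$.
In particular, $\{e_\gamma:\gamma\in D\}\cup\{0\}$ is weakly compact.

Thin sets will give the upper bounds for $CG$ in our examples. The lower
bounds come from the next lemma.

\begin{lem}\label{colour}
Let $E$ be the completion of $c_{00}(\Gamma)$ under a norm
$\|\cdot\|\geq\|\cdot\|_\infty$, and suppose that $CG(E)\leq\theta$. Then
there is a map $c:\Gamma\To\theta$ which is finite-to-one on every set
$A\subset\Gamma$ for which the restriction $x\mapsto x|_A$ is bounded from
$(c_{00}(\Gamma),\|\cdot\|)$ to $\ell_1(A)$.
\end{lem}

\begin{proof}
Let $K_i$, $i<\theta$, be weakly compact sets with dense union, and let
$e_\gamma^*\in E^*$ be the coordinate functionals. By density we can choose
$c(\gamma)$ so that $e^*_\gamma>1$ at some point of $K_{c(\gamma)}$. For $A$
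as in the statement, $Rx=(e^*_\gamma(x))_{\gamma\in A}$ defines a bounded
operator $R:E\To\ell_1(A)$. By Schur's theorem, weakly compact subsets of
$\ell_1(A)$ are norm compact, so each $R(K_i)$ has a finite $\frac12$-net. If
$\gamma\in A$ and $c(\gamma)=i$, some vector of this net has $\gamma$-th
coordinate greater than $\frac12$. This happens for only finitely many
$\gamma$.
\end{proof}

\section{Weakly Lindel\"of determined spaces built on a tree}\label{secttree}

A Banach space $X$ is weakly Lindel\"of determined \cite{AM1} if there is a
bounded, one-to-one, weak$^*$-to-pointwise continuous operator from $X^*$ into
some $\ell_\infty(\Gamma)$ whose values have countable support. For
$X=X_{\mathcal A}$ it is therefore enough that
$(f(e_\gamma))_{\gamma\in\Gamma}$ have countable support for each $f\in X^*$.
We shall check this by finding thin sets inside uncountable sets, much as in
\cite[Section 3]{BMR}. The recursion below is a variant of Kurepa's diagonal
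argument for trees of well-ordered sequences, cf.\ \cite{Tod}.

\begin{proof}[Proof of Theorem~\ref{wld}]
We may assume that $\kappa$ is infinite. Let $T$ be the set of all
finite-to-one functions $t:\alpha\To\kappa$, where $\alpha<\kappa^+$, ordered
by extension. Let $\mathcal A$ consist of the chains
\[
A(u,i)=\{t\in T: t\subset u,\ u(\dom t)=i\},
\]
where $u:\kappa^+\To\kappa$ is any function and $i<\kappa$. These chains cover
$T$. We take $X=X_{\mathcal A}$.

Suppose that $CG(X)\leq\kappa$. Lemma~\ref{colour} gives a map $c:T\To\kappa$
which is finite-to-one on each $A(u,i)$. Define $u:\kappa^+\To\kappa$
recursively by $u(\alpha)=c(u|_\alpha)$ if $u|_\alpha\in T$, and $u(\alpha)=0$
otherwise. As $u$ cannot be finite-to-one, there is a least
$\beta\leq\kappa^+$ such that $u|_\beta$ takes some value $i$ infinitely
often. For the infinitely many $\alpha<\beta$ with $u(\alpha)=i$, minimality
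gives $u|_\alpha\in T$, so $u|_\alpha\in A(u,i)$ and $c(u|_\alpha)=i$. This
contradiction proves that $CG(X)>\kappa$.

Next we show that every uncountable $H\subset T$ contains an infinite thin set
$D$. If each element of $H$ has finitely many predecessors in $H$, take for
$D$ infinitely many elements with the same number of them. Then $D$ is an
antichain, and meets each $A(u,i)$ at most once. Otherwise some $t\in H$ has
infinitely many proper initial segments in $H$. Since $t$ is finite-to-one,
the map $s\mapsto t(\dom s)$ is injective on an infinite set $D$ of these
segments. This $D$ meets each $A(u,i)$ at most twice. Indeed, if
$r\subsetneq s\subsetneq v$ were in $D\cap A(u,i)$, then $t$ and $u$ would
both extend $v$, giving $t(\dom r)=i=t(\dom s)$.

Now let $f\in X^*$ and $\varepsilon>0$. The set $\{t:|f(e_t)|>\varepsilon\}$
has no infinite thin subset, because the basis of $c_0$ is weakly null. So it
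is countable, and $X$ is weakly Lindel\"of determined.
\end{proof}

\section{Subspaces with prescribed indices}\label{sectsub}

In Theorems~\ref{sub} and~\ref{ana}, the implication from (2) to (1) is
already proved. In the first, Lemma~\ref{usco} gives $\ell K(Y)\leq\kappa$ and
then Lemma~\ref{necessary} gives $(*)$. In the second, Lemma~\ref{usco} gives
$\kappa\leq\tau$ and Lemma~\ref{necessary} again gives $(*)$. Both converses
come from the following construction.

\begin{prop}\label{main}
If the infinite cardinals $\kappa,\tau,\delta$ satisfy $(*)$, then there are
Banach spaces $Y\subset W$ with $CG(W)\leq\kappa$, $CG(Y)=\tau$ and
$\dens(Y)=\delta$.
\end{prop}

\begin{proof}
Take $(s_\xi)_{\xi<\delta}$ as in $(*)$ and put $\Gamma=\delta\times\tau$. For
$n<\omega$, let $\mathcal A_n$ be the family of subsets of $\Gamma$ on which
both of the maps
\[
(\xi,\lambda)\mapsto s_\xi(n)\qquad\text{and}\qquad
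(\xi,\lambda)\mapsto\lambda
\]
are injective. If $(\xi,\lambda)$ is pictured as an edge from
$s_\xi(n)\in\kappa$ to $\lambda\in\tau$, these sets are the matchings. Let $W$
be the $\ell_1$-sum of the spaces $X_{\mathcal A_n}$, and let $Y$ be the
completion of $c_{00}(\Gamma)$ under
\[
\|x\|=\sum_{n<\omega}2^{-n}\|x\|_{\mathcal A_n}.
\]
The map $x\mapsto(2^{-n}x)_{n<\omega}$ extends to an isometric embedding of
$Y$ into $W$. Since $\|x\|_\infty\leq\|x\|\leq2\|x\|_{\ell_1}$ and
$\tau\leq\delta$, we have $\dens(Y)=|\Gamma|=\delta$.

For each $n$, the sets $\{(\xi,\lambda):s_\xi(n)=\alpha\}$, $\alpha<\kappa$,
cover $\Gamma$ and are thin for $\mathcal A_n$. Hence
$CG(X_{\mathcal A_n})\leq\kappa$ for all $n$, and so $CG(W)\leq\kappa$.
Similarly, each row $\delta\times\{\lambda\}$ meets every member of every
$\mathcal A_n$ at most once, so $\|x\|=2\|x\|_\infty$ for $x$ supported on a
row. Thus $Y$ is generated by $\tau$ copies of $c_0(\delta)$, and
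$CG(Y)\leq\tau$.

Suppose that $CG(Y)=\theta<\tau$. For $A\in\mathcal A_n$ we have
$\sum_{\gamma\in A}|x(\gamma)|\leq2^n\|x\|$, so Lemma~\ref{colour} gives a map
$c:\Gamma\To\theta$ which is finite-to-one on every member of every
$\mathcal A_n$. For $i<\theta$ and $n<\omega$, choose by Zorn's lemma a set
$A_{i,n}$ which is maximal among the members of $\mathcal A_n$ contained in
$c^{-1}(i)$. It is finite, and hence so is
\[
F_{i,n}=\{s_\eta(n):(\eta,\mu)\in A_{i,n}\}.
\]
The union of all the sets $A_{i,n}$ has at most $\theta<\tau$ points, so it
misses some row $\delta\times\{\lambda\}$. Let $\xi<\delta$ and
$i=c(\xi,\lambda)$. By maximality, $(\xi,\lambda)$ cannot be added to
$A_{i,n}$. As its second coordinate does not occur in $A_{i,n}$, this forces
$s_\xi(n)\in F_{i,n}$, for every $n$. Therefore
\[
\{s_\xi:\xi<\delta\}\subset\bigcup_{i<\theta}\ \prod_{n<\omega}F_{i,n}.
\]
This is a cover by $\theta<\tau$ compact sets, contrary to $(*)$.
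\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{sub} and~\ref{ana}]
Assume (1) in either theorem. Then $(*)$ holds, and we take $Y\subset W$ from
Proposition~\ref{main}. By \eqref{max} and Lemma~\ref{ellone}, the space
$X=W\oplus\ell_1(\kappa)$ has $CG(X)=\kappa$. The pair $Y\subset X$ proves
Theorem~\ref{sub}.

In Theorem~\ref{ana} we also have $\kappa\leq\tau\leq\delta$, so the subspace
$Z=Y\oplus\ell_1(\kappa)$ of $X$ has $CG(Z)=\tau$ and $\dens(Z)=\delta$.
Lemmas~\ref{ellone} and~\ref{usco} give
$\kappa\leq\ell K(Z)\leq CG(X)=\kappa$.
\end{proof}

\section{Remarks on the examples}

All the spaces constructed above have a $1$-unconditional basis, so the three
theorems remain true within that class. The proof also shows that the space
$Z$ of Theorem~\ref{ana} can always be found inside a space $X$ with
$CG(X)=\ell K(Z)$. On the other hand, the longer route of \cite{Avi} yields
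information about compact spaces, such as Corson compacta which are not
$\kappa$-Eberlein. That information is not part of the three statements, and
we have not pursued it.

\begin{thebibliography}{99}

\bibitem{AM1} S. Argyros and S. Mercourakis, \emph{On weakly Lindel\"of Banach
spaces}, Rocky Mountain J. Math. \textbf{23} (1993), 395--446.

\bibitem{AM2} S. A. Argyros and S. Mercourakis, \emph{Examples concerning
heredity problems of WCG Banach spaces}, Proc. Amer. Math. Soc. \textbf{133}
(2005), 773--785.

\bibitem{Avi} A. Avil\'es, \emph{The number of weakly compact sets which
generate a Banach space}, Israel J. Math. \textbf{159} (2007), 189--204;
arXiv:0903.0063.

\bibitem{BMR} P. Borodulin-Nadzieja, M. Marsy and K. Ryduchowski,
\emph{Non-separable combinatorial Banach spaces}, preprint (2026),
arXiv:2610.01919.

\bibitem{Fab} M. Fabian, \emph{G\^ateaux differentiability of convex functions
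and topology. Weak Asplund spaces}, Wiley, New York, 1997.

\bibitem{FGM} M. Fabian, A. Gonz\'alez and V. Montesinos, \emph{A note on
biorthogonal systems in weakly compactly generated Banach spaces}, Ann. Acad.
Sci. Fenn. Math. \textbf{34} (2009), 555--564.

\bibitem{Pel} A. Pe{\l}czy\'nski, \emph{Banach spaces on which every
unconditionally converging operator is weakly compact}, Bull. Acad. Polon.
Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{10} (1962), 641--648.

\bibitem{Ros} H. P. Rosenthal, \emph{The heredity problem for weakly compactly
generated Banach spaces}, Compositio Math. \textbf{28} (1974), 83--111.

\bibitem{Tal} M. Talagrand, \emph{Espaces de Banach faiblement
$\mathcal K$-analytiques}, Ann. of Math. (2) \textbf{110} (1979), 407--438.

\bibitem{Tod} S. Todor\v{c}evi\'c, \emph{Trees and linearly ordered sets},
Handbook of set-theoretic topology, North-Holland, Amsterdam, 1984, 235--293.

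\end{thebibliography}

\end{document}
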